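\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\res}{{\upharpoonright}}
\newcommand{\SCC}{\mathsf{SCC}}

\title{Nonseparable Borel theory needs large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuratowski asked in 1935 whether the Lebesgue--Hausdorff theorem extends to nonseparable metric spaces. Fleissner derived a positive answer from his Proposition~P, which he proved consistent relative to a supercompact cardinal. We show that large cardinals cannot be avoided. We define a map of Borel class~$1$ from a metric space to $\ell_2(\omega_1)$ that belongs to no Baire class unless a strong form of Chang's conjecture holds. Hence Proposition~P and the nonseparable Lebesgue--Hausdorff theorem each imply that $0^\sharp$ exists, and both fail in $L$. We also show that in $L$ some complete metric space has a point-countable Souslin-additive cover without a $\sigma$-discrete refinement.
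\end{abstract}
\maketitle

\section{Introduction}

The Lebesgue--Hausdorff theorem identifies the Borel maps from a metric space to a separable Banach space with the maps obtained from continuous ones by iterated pointwise limits. Kuratowski \cite{Ku} asked whether separability can be dropped. Hansell \cite{Ha71,Ha74} developed a theory that gives a positive answer when the domain is complete. It rests on his theorem that a disjoint family in a complete metric space is $\sigma$-discretely decomposable if the union of each subfamily is a Souslin set. Kaniewski and Pol \cite{KP} extended this theorem to point-finite families.

For arbitrary domains the answer depends on the set theory. An uncountable $Q$-set, that is, a set of reals all of whose subsets are relatively $F_\sigma$, yields a counterexample. Such sets exist under Martin's axiom with the negation of the continuum hypothesis, but not when $2^{\aleph_0}<2^{\aleph_1}$. In the other direction, Fleissner \cite{Fl} isolated the following axiom, under which the theory works without completeness.

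\medskip
\noindent\textbf{Proposition P.} \emph{Every point-finite Souslin-additive family in a metrizable space is $\sigma$-discretely decomposable.}
\medskip

\noindent He proved that it holds after the L\'evy collapse of a supercompact cardinal to $\omega_2$. Fleissner, Hansell and Junnila \cite{FHJ} derived it from the product measure extension axiom, which is consistent relative to a strongly compact cardinal. As far as we know, it has remained open whether any large cardinal is needed, and even whether Proposition~P follows from $V=L$. There was some evidence that it might. Balogh and Junnila \cite{BJ} proved from $V=L$ that a metrizable space all of whose subsets are Souslin is $\sigma$-discrete, which is Proposition~P for partitions into singletons.

We settle both questions. We define in ZFC a partition of a metric space into $\aleph_1$ pieces in which every union of pieces is $F_\sigma$. If this one partition has a $\sigma$-discrete refinement, or if the associated map into $\ell_2(\omega_1)$ lies in some Baire class, then a strong form of Chang's conjecture holds at $2^{\aleph_1}$ (Theorem~\ref{thm:main}). Thus Proposition~P and the nonseparable Lebesgue--Hausdorff theorem each imply the existence of $0^\sharp$. We do not determine the exact consistency strength. For families of size $\aleph_1$ it lies between $0^\sharp$ and one measurable cardinal.

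The method also applies to complete spaces, where the question of Kaniewski and Pol is whether point-\emph{countable} Souslin-additive families have $\sigma$-discrete refinements. A consistent positive answer is due to Fremlin \cite{Fr} and a consistent counterexample in a Polish space to Hansell \cite{Ha83}; see \cite{SZ} for the history. A separable counterexample requires $2^{\aleph_0}=2^{\aleph_1}$. We construct one of weight $\aleph_2$ in $L$ (Theorem~\ref{thm:complete}), so neither GCH nor $V=L$ gives a positive answer to this question.

Section~\ref{sec:notation} fixes the terminology and collects the standard tools. Section~\ref{sec:main} contains the main result, and Section~\ref{sec:complete} treats complete spaces.

\section{Notation and basic facts}\label{sec:notation}

\subsection{Metric spaces}
A subset of a metric space is \emph{Souslin} if it has the form $\bigcup_{\sigma\in\omega^\omega}\bigcap_{n<\omega}F_{\sigma\res n}$ with closed sets $F_s$. Borel sets are Souslin. The Souslin sets are closed under countable unions, countable intersections and continuous preimages.

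A family $\langle A_i: i\in I\rangle$ is \emph{Souslin-additive} (\emph{$F_\sigma$-additive}) if $\bigcup_{i\in J}A_i$ is Souslin ($F_\sigma$) for every $J\subseteq I$. It is \emph{discrete} if every point of the space has a neighbourhood that meets $A_i$ for at most one $i$. It is \emph{$\sigma$-discretely decomposable} if we can write $A_i=\bigcup_{m<\omega}A_{i,m}$ so that $\langle A_{i,m}:i\in I\rangle$ is discrete for each $m$. A \emph{$\sigma$-discrete refinement} is a union $\mathcal R=\bigcup_{m<\omega}\mathcal R_m$ of discrete families such that $\bigcup\mathcal R=\bigcup_{i\in I}A_i$ and each member of $\mathcal R$ is contained in some $A_i$. A $\sigma$-discretely decomposable family clearly has a $\sigma$-discrete refinement.

A map between metric spaces is of \emph{Borel class~$1$} if preimages of open sets are $F_\sigma$. The \emph{Baire maps} form the smallest class that contains the continuous maps and is closed under pointwise limits of sequences. Equivalently, $\Phi$ is a Baire map if it has a \emph{generating sequence}: a sequence $\langle\Phi_\eta:\eta\leq\zeta\rangle$ with $\zeta<\omega_1$ and $\Phi_\zeta=\Phi$ in which each term is continuous or is the pointwise limit of a sequence of earlier terms.

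For a set $D$, the space $D^\omega$ is the product of countably many copies of the discrete space $D$. It is completely metrizable, and its basic open sets are $[s]:=\{x\in D^\omega:s\subseteq x\}$ for $s\in D^{<\omega}$. The unit vectors of the Hilbert space $\ell_2(\omega_1)$ are denoted by $e_\xi$.

\subsection{Elementary submodels}
For a regular cardinal $\theta\geq\omega_2$, let $H(\theta)$ consist of the sets whose transitive closure has size less than $\theta$. A countable $N\prec H(\theta)$ contains everything that is definable in $H(\theta)$ from finitely many elements of $N$. Countable elements of $N$ are subsets of $N$, so $N\cap\omega_1$ is the least countable ordinal not in $N$. The union of a chain of elementary submodels is an elementary submodel. For these facts and the basic theory of $L$ we refer to \cite{Je}.

\begin{fact}\label{fact:adjoin}
Let $N\prec H(\theta)$ be countable, let $\lambda\in N$ be a cardinal and let $\alpha<\lambda$. Then
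\[N[\alpha]:=\{f(\alpha): f\in N\text{ is a function with domain }\lambda\}\]
is a countable elementary submodel of $H(\theta)$ that includes $N\cup\{\alpha\}$.
\end{fact}
\begin{proof}
The constant functions and the identity give the inclusion. We verify the Tarski--Vaught criterion. Let $\varphi$ be a formula and let $f_1,\dots,f_k\in N$ have domain $\lambda$. As $\theta>\lambda$ is regular, some $h\in H(\theta)$ picks a witness to $\exists v\,\varphi(v,f_1(\beta),\dots,f_k(\beta))$ for every $\beta<\lambda$ for which there is one. By elementarity we can take $h\in N$, and then $h(\alpha)\in N[\alpha]$.
\end{proof}

We write $(\lambda,\aleph_1)\twoheadrightarrow(\aleph_1,\aleph_0)$ if every structure in a countable language with universe $\lambda$ has an elementary substructure of size $\aleph_1$ whose intersection with $\omega_1$ is countable. The case $\lambda=\aleph_2$ is Chang's conjecture.

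\begin{fact}[Kunen, see {\cite[Theorem 21.1]{Ka}}]\label{fact:kunen}
If $\beta,\gamma$ are limit ordinals and there is an elementary embedding $L_\beta\to L_\gamma$ whose critical point is less than $|\beta|$, then $0^\sharp$ exists.
\end{fact}

\section{The main result}\label{sec:main}

\subsection{Preparations}
The following principle is a version for arbitrary $\lambda$ of the strong Chang conjecture studied by Shelah \cite[Chapter XII]{Sh} and Todor\v cevi\'c \cite{To}.

\begin{definition}\label{def:scc}
Let $\lambda\geq\aleph_2$ be a cardinal, let $\theta>2^\lambda$ be regular and let $N\prec H(\theta)$ be countable with $\lambda\in N$. An ordinal $\alpha<\lambda$ is \emph{free over $N$} if $\alpha\notin N$, but $g(\alpha)\in N$ for every function $g\colon\lambda\to\omega_1$ in $N$. The principle $\SCC(\lambda)$ says that for all such $\theta$ and $N$, some $\alpha<\lambda$ is free over $N$.
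\end{definition}

Our space consists of the sequences that converge to the distinguished points of Bing's Example~G \cite{Bi}.

\begin{definition}\label{def:space}
Let $D$ be the set of all functions from $\mathcal P(\omega_1)$ to $\{0,1\}$. For $\xi<\omega_1$ define $p_\xi\in D$ by letting $p_\xi(J)=1$ if and only if $\xi\in J$, and put
\[X_\xi:=\{x\in D^\omega: \lim_{n\to\infty}x(n)(J)=p_\xi(J)\text{ for every }J\subseteq\omega_1\}.\]
These sets are pairwise disjoint. Let $X:=\bigcup_{\xi<\omega_1}X_\xi$, as a subspace of the metrizable space $D^\omega$ (so $D$ is discrete here). Define $\Phi\colon X\to\ell_2(\omega_1)$ by $\Phi(x):=e_\xi$ for $x\in X_\xi$.
\end{definition}

\begin{observation}\label{obs:additive}
The partition $\langle X_\xi:\xi<\omega_1\rangle$ is $F_\sigma$-additive, and therefore $\Phi$ is of Borel class~$1$.
\end{observation}
\begin{proof}
For $J\subseteq\omega_1$ we have
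\[\bigcup_{\xi\in J}X_\xi=\bigcup_{m<\omega}\bigcap_{n\geq m}\{x\in X:x(n)(J)=1\},\]
and the sets in braces are clopen in $X$.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that at least one of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item\label{item:refinement} the partition $\langle X_\xi:\xi<\omega_1\rangle$ has a $\sigma$-discrete refinement;
\item\label{item:baire} $\Phi$ is a Baire map.
\end{enumerate}
Then $\SCC(2^{\aleph_1})$ holds. Furthermore, $(2^{\aleph_1},\aleph_1)\twoheadrightarrow(\aleph_1,\aleph_0)$ and $0^\sharp$ exists.
\end{theorem}

\begin{corollary}
Each of the following statements implies that $0^\sharp$ exists, and implies Chang's conjecture if $2^{\aleph_1}=\aleph_2$:
\begin{enumerate}[label=(\alph*)]
\item Proposition~P, even if restricted to $F_\sigma$-additive partitions of size $\aleph_1$;
\item every map of Borel class~$1$ from a metric space to $\ell_2(\omega_1)$ is a Baire map.
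\end{enumerate}
In particular, both fail in $L$ and in all its set-generic extensions.
\end{corollary}

The corollary is immediate from Observation~\ref{obs:additive} and Theorem~\ref{thm:main}. We prove the theorem in the next two subsections, where $\lambda:=2^{\aleph_1}$.

\subsection{Submodels without free ordinals}
Let $\theta>2^\lambda$ be regular, let $N\prec H(\theta)$ be countable and put $\xi:=N\cap\omega_1$. Since $|D^\omega|=2^\lambda$, the cardinal $\lambda$ and all the objects of Definition~\ref{def:space} belong to $H(\theta)$. They are definable there, so they belong to $N$.

Assuming that no ordinal is free over $N$, we are going to find a sequence of elements of $N$ that converges to $p_\xi$. The countably many values $p_\xi(J)$ with $J\in N$ can be supplied one at a time. From any other $J$, a function in $N$ computes $\xi$ and hence $p_\xi(J)$. The main point is that the right function can be recognised in the limit without knowing $\xi$.

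\begin{lemma}\label{lem:key}
If no $\alpha<\lambda$ is free over $N$, then there is an $x\in X_\xi$ such that $x(n)\in N$ for every $n<\omega$.
\end{lemma}
\begin{proof}
Let $\langle J_k:k<\omega\rangle$ list the subsets of $\omega_1$ in $N$, and let $\langle g_k:k<\omega\rangle$ list the functions from $\mathcal P(\omega_1)$ to $\omega_1$ in $N$. We first show that
\begin{equation}\label{eq:reveal}
\text{for every }J\in\mathcal P(\omega_1)\setminus N\text{ there is a }k<\omega\text{ with }g_k(J)=\xi.
\end{equation}
Since $N$ contains a bijection between $\lambda$ and $\mathcal P(\omega_1)$, the assumption provides a $g\colon\mathcal P(\omega_1)\to\omega_1$ in $N$ with $g(J)\geq\xi$. Take a sequence $\langle s_\eta:\eta<\omega_1\rangle\in N$ of surjections $s_\eta\colon\omega\to\eta+1$, and an $m<\omega$ with $s_{g(J)}(m)=\xi$. The function $J'\mapsto s_{g(J')}(m)$ belongs to $N$, which proves \eqref{eq:reveal}.

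Fix an injection $r\colon\omega_1\to2^\omega$ in $N$. For $n<\omega$ and $J\subseteq\omega_1$ we define $x(n)(J)$ by the first of the following rules that applies.
\begin{enumerate}[label=(\roman*)]
\item\label{rule:old} If $J=J_k$ for some $k<n$, let $x(n)(J):=p_\xi(J_k)$.
\item\label{rule:new} If $r(g_k(J))\res n=r(\xi)\res n$ for some $k<n$, take the least such $k$ and let $x(n)(J):=p_{g_k(J)}(J)$.
\item Otherwise let $x(n)(J):=0$.
\end{enumerate}
The definition of $x(n)$ refers to $\xi$ only through the finite binary sequences $\langle p_\xi(J_k):k<n\rangle$ and $r(\xi)\res n$, and these belong to $N$. Its other parameters are $r$ and the $J_k$ and $g_k$ with $k<n$. Therefore $x(n)\in N$.

It remains to check that $x(n)(J)=p_\xi(J)$ for each $J\subseteq\omega_1$ and all large $n$. If $J\in N$, then rule~\ref{rule:old} ensures this. Suppose that $J\notin N$, so that rule~\ref{rule:old} never applies. By \eqref{eq:reveal} there is a least $k$ with $g_k(J)=\xi$. As $r$ is injective, every large enough $n>k$ satisfies $r(g_l(J))\res n\neq r(\xi)\res n$ for all $l<k$. For such an $n$, rule~\ref{rule:new} selects $k$ and gives $x(n)(J)=p_\xi(J)$.
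\end{proof}

Conversely, either hypothesis of Theorem~\ref{thm:main} excludes such a point. Obstructions to $\sigma$-discreteness of this kind go back to Pol \cite{Po} and Fleissner \cite{Fl}.

\begin{lemma}\label{lem:obstruction}
If \ref{item:refinement} or \ref{item:baire} holds, then there is no $x\in X_\xi$ such that $x(n)\in N$ for every $n<\omega$.
\end{lemma}
\begin{proof}
Suppose that $x$ is such a point. Then $x\res n\in N$ for every $n$.

Assume \ref{item:refinement}. A sequence $\langle\mathcal R_m:m<\omega\rangle$ of discrete families witnessing it belongs to $H(\theta)$, so by elementarity there is one in $N$. Pick $m$ and $R\in\mathcal R_m$ with $x\in R$. For some $n$, the set $R$ is the only member of $\mathcal R_m$ that meets $[x\res n]$, and thus $R\in N$. But $\xi$ is the unique ordinal with $R\subseteq X_\xi$. Hence $\xi\in N$, a contradiction.

Assume \ref{item:baire}. In the same way, $N$ contains a generating sequence $\langle\Phi_\eta:\eta\leq\zeta\rangle$ for $\Phi$. As $\zeta$ is countable, every $\Phi_\eta$ belongs to $N$. Let $E$ be the closed subspace of $\ell_2(\omega_1)$ formed by the vectors whose support is a subset of $\xi$. Supports are countable, so $\ell_2(\omega_1)\cap N\subseteq E$. By elementarity each $[x\res n]$ meets $X\cap N$, so $x$ is in the closure of $X\cap N$. If $\Phi_\eta$ is continuous, then it maps $X\cap N$ into $E$, and consequently $\Phi_\eta(x)\in E$. Since $E$ is closed, induction gives $\Phi_\eta(x)\in E$ for all $\eta\leq\zeta$. This contradicts $\Phi(x)=e_\xi\notin E$.
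\end{proof}

Since $\theta$ and $N$ were arbitrary, Lemmas~\ref{lem:key} and~\ref{lem:obstruction} show that each of \ref{item:refinement} and \ref{item:baire} implies $\SCC(\lambda)$.

\subsection{A chain of elementary submodels}
The following standard argument completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}
If $\SCC(\lambda)$ holds, then $(\lambda,\aleph_1)\twoheadrightarrow(\aleph_1,\aleph_0)$ and $0^\sharp$ exists.
\end{lemma}
\begin{proof}
Let $\mathfrak A$ be a structure in a countable language with universe $\lambda$, and let $\theta:=(2^\lambda)^+$. Take a countable $N_0\prec H(\theta)$ with $\mathfrak A\in N_0$ and put $\xi:=N_0\cap\omega_1$. We build an increasing, continuous sequence $\langle N_\eta:\eta<\omega_1\rangle$ of countable elementary submodels with $N_\eta\cap\omega_1=\xi$.

Given $N_\eta$, choose $\alpha<\lambda$ free over it and let $N_{\eta+1}:=N_\eta[\alpha]$ (see Fact~\ref{fact:adjoin}). Suppose that $f\in N_\eta$ and $f(\alpha)\in\omega_1$. Changing to $0$ the values of $f$ outside $\omega_1$, we obtain a $g\colon\lambda\to\omega_1$ in $N_\eta$ with $f(\alpha)=g(\alpha)\in N_\eta$. Thus $N_{\eta+1}\cap\omega_1=\xi$, as required.

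Let $M:=\bigcup_{\eta<\omega_1}N_\eta$. Each step added an ordinal below $\lambda$, so $|M\cap\lambda|=\aleph_1$, while $M\cap\omega_1=\xi$. Hence $M\cap\lambda$ is the desired elementary substructure of $\mathfrak A$.

Moreover, $M\cap L_\lambda\prec L_\lambda$. By condensation, its transitive collapse is $L_\beta$ for some limit ordinal $\beta\geq\omega_1$. The inverse of the collapse is an elementary embedding $L_\beta\to L_\lambda$ with critical point $\xi<|\beta|$. By Fact~\ref{fact:kunen}, $0^\sharp$ exists.
\end{proof}

\subsection{An upper bound}
Families of size $\aleph_1$ cannot give a lower bound beyond one measurable cardinal. By work of Solovay \cite{So} (see also \cite{Fr93}), the hypothesis of the next proposition holds after adding $\kappa$ random reals, where $\kappa$ is measurable. The proposition is a local form of the theorem of Fleissner, Hansell and Junnila \cite{FHJ}. We include a proof to show that a single measure is enough.

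\begin{proposition}\label{prop:upper}
Suppose that the product measure on $\mathcal P(\omega_1)\cong 2^{\omega_1}$ extends to a countably additive measure $\mu$ defined on all subsets. Then Proposition~P holds for families of size $\aleph_1$.
\end{proposition}
\begin{proof}
Let $\langle A_i:i<\omega_1\rangle$ be point-finite and Souslin-additive in a metric space. Let $\mathcal B=\bigcup_{n<\omega}\mathcal B_n$ be a base of the space with every $\mathcal B_n$ discrete. For each $J\subseteq\omega_1$ fix closed sets $F^J_s$ with $\bigcup_{i\in J}A_i=\bigcup_\sigma\bigcap_nF^J_{\sigma\res n}$. For $B\in\mathcal B$ and $s\in\omega^{<\omega}$ put $E(B,s):=\{J:F^J_s\cap B\neq\emptyset\}$.

Let $\varepsilon_i(J)$ be $1$ if $i\in J$ and $-1$ otherwise. The functions $\varepsilon_i$ are orthonormal in $L^2(\mu)$. For $B_1,\dots,B_k\in\mathcal B$, the algebra generated by the sets $E(B_j,s)$ is countable. By Bessel's inequality, only countably many $i$ satisfy $\int_E\varepsilon_i\,d\mu\neq0$ for some $E$ in this algebra. Choose ordinals $i(B_1,\dots,B_k,m)$, $m<\omega$, that include all these $i$.

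Let $y\in A_i$ and $I:=\{j:y\in A_j\}$. Let $\mathcal S$ be the algebra generated by the sets $E(B,s)$ with $y\in B\in\mathcal B$. We have $y\in F^J_s$ if and only if $J\in E(B,s)$ for each of these countably many $B$. Hence $G:=\{J:J\cap I\neq\emptyset\}$ arises by the Souslin operation from sets in the $\sigma$-algebra generated by $\mathcal S$. It follows that $G$ can be approximated in measure by members of $\mathcal S$. Since $\int_G\varepsilon_i\,d\mu=2^{-|I|}\neq0$, some $E\in\mathcal S$ has $\int_E\varepsilon_i\,d\mu\neq0$. Thus $i=i(B_1,\dots,B_k,m)$ for some $m$ and some $B_1,\dots,B_k$ containing $y$.

Therefore $A_i$ is the union, over all tuples $(n_1,\dots,n_k,m)$, of the sets
\[A_i\cap\bigcup\{B_1\cap\dots\cap B_k: B_j\in\mathcal B_{n_j},\ i(B_1,\dots,B_k,m)=i\}.\]
For a fixed tuple, these sets form a discrete family as $i$ varies.
\end{proof}

\section{Complete spaces}\label{sec:complete}

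By the theorem of Kaniewski and Pol, a complete space admits no point-finite counterexample. In $L$, however, enough submodels without free ordinals can be recognised from their transitive collapses, and this yields a point-countable one.

\begin{theorem}\label{thm:complete}
Assume $V=L$. Then the completely metrizable space $\omega_2^\omega$ has a point-countable Souslin-additive cover $\langle A_i:i<\omega_1\rangle$ without a $\sigma$-discrete refinement.
\end{theorem}

We assume $V=L$ until the end of the proof. Let $W:=L_{\omega_2}=H(\omega_2)$ and let $T$ be the theory of $(W,\in)$.

\begin{definition}
A countable ordinal $\beta$ is \emph{final} if $L_\beta\models T$ and there is no $\beta'>\beta$ with $L_{\beta'}\models T$ and $\omega_1^{L_{\beta'}}=\omega_1^{L_\beta}$. A countable $N\prec W$ is \emph{final} if its transitive collapse is $L_\beta$ for a final $\beta$.
\end{definition}

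\begin{lemma}\label{lem:maximal}
If $N$ is final and $N\subsetneq N'\prec W$, then $N'\cap\omega_1\neq N\cap\omega_1$.
\end{lemma}
\begin{proof}
Suppose that both intersections equal $\xi$. For a nonzero $\alpha\in N\cap\omega_2$, take a surjection $f\colon\omega_1\to\alpha$ in $N$. Then $N'\cap\alpha=f[\xi]=N\cap\alpha$. So $N\cap\omega_2$ is an initial segment of $N'\cap\omega_2$. It is a proper one, because each element of $W$ and its position in the order $<_L$ are definable from each other. Hence $N$ and $N'$ collapse to levels $L_\beta$ and $L_{\beta'}$ with $\beta<\beta'$. Both levels satisfy $T$ and have $\xi$ as their $\omega_1$, contradicting that $\beta$ is final.
\end{proof}

The next lemma uses the least counterexample argument from Jensen's proof of $\diamondsuit^+$ in $L$.

\begin{lemma}\label{lem:many}
For every $F\colon W\to\omega_1$ there is a final $N\prec W$ closed under $F$.
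\end{lemma}
\begin{proof}
Otherwise let $F$ be the $<_L$-least counterexample. It is definable without parameters in $L_{\omega_3}=H(\omega_3)$. Let $M\prec L_{\omega_3}$ be the set of all elements definable without parameters. Then $N:=M\cap W$ is a countable elementary submodel of $W$ closed under $F$. The collapse $L_\gamma$ of $M$ is pointwise definable, and the collapse of $N$ is $L_\beta$ for $\beta:=\omega_2^{L_\gamma}$. Put $\xi:=\omega_1^{L_\beta}$.

Since $N$ is not final, there is a $\beta'>\beta$ with $L_{\beta'}\models T$ and $\omega_1^{L_{\beta'}}=\xi$. If $\beta'\leq\gamma$, then $\beta$ is a cardinal of $L_{\beta'}$ above $\xi$, whereas $T$ says that $\omega_1$ is the largest cardinal. If $\beta'>\gamma$, then $L_\gamma$ is an element of $L_{\beta'}$, which is a model of ZFC without the power set axiom. This model sees that $L_\gamma$ is pointwise definable, so $\xi$ is countable in it. Both cases are impossible.
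\end{proof}

We turn to the construction. For $x\in W^\omega$ and $a\in W$, let $N(x,a)$ be the set of elements definable in $W$ from $a$ and finitely many terms of $x$. Since $<_L$ is definable, this is a countable elementary submodel of $W$. Put $N(x):=N(x,\emptyset)$ and
\[\nu(x):=N(x)\cap\omega_1,\qquad h(x):=N(x,\nu(x))\cap\omega_1.\]
Then $\nu(x)<h(x)<\omega_1$. Let $\tau_a(x)$ be the theory of $(W,\in,a,x(0),x(1),\dots)$, coded as an element of $2^\omega$. A sentence contains only finitely many constants, so $\tau_a\colon W^\omega\to2^\omega$ is continuous.

Let $S\subseteq2^\omega$ be the set of theories of pointwise definable structures $(L_\beta,\in,b,b_0,b_1,\dots)$ with $\beta$ final. Pointwise definable structures with the same theory are isomorphic, so $N(x)$ is final if and only if $\tau_\emptyset(x)\in S$.

To certify that a countable $\beta$ with $L_\beta\models T$ is final, it is enough to give a countable $\gamma$ such that $\omega_1^{L_\beta}$ is countable in $L_\gamma$, and to inspect the ordinals $\beta'<\gamma$. Such a $\gamma$ exists because $V=L$. Hence $S$ is $\Sigma_1$-definable over $H(\omega_1)$ from the real $T$. It is therefore $\boldsymbol\Sigma^1_2$ (see \cite[Chapter 25]{Je}), that is, the projection of a coanalytic set $C\subseteq2^\omega\times\omega^\omega$.

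The space $Y:=W^\omega\times\omega^\omega$ is homeomorphic to $\omega_2^\omega$. Put
\[Z:=\{(x,y)\in Y:(\tau_\emptyset(x),y)\in C\}.\]
Then $Y\setminus Z$ is Souslin, and $N(x)$ is final if and only if $(x,y)\in Z$ for some $y$. For $i<\omega_1$ let
\[A_i:=\{(x,y)\in Z:\nu(x)\leq i<h(x)\}\cup\{(x,y)\in Y\setminus Z:i<h(x)\}.\]
These sets form a point-countable cover of $Y$. The following two lemmas complete the proof of Theorem~\ref{thm:complete}.

\begin{lemma}
The family $\langle A_i:i<\omega_1\rangle$ is Souslin-additive.
\end{lemma}
\begin{proof}
Let $\emptyset\neq J\subseteq\omega_1$ and note that $J\in W$. Consider the sets
\begin{align*}
O&:=\{(x,y)\in Y:\min J<\nu(x)\},\\
B&:=\{(x,y)\in Y:J\cap[\nu(x),h(x))\neq\emptyset\},\\
R&:=\{(x,y)\in Y:\nu(x)\in N(x,J)\}.
\end{align*}
The set $O$ is open, and the union $U:=\bigcup_{i\in J}A_i$ equals $B\cup(O\setminus Z)$.

We claim that $R$ and $R\cap B$ are Borel. We have $(x,y)\in R$ if and only if there is a countable ordinal $s\in N(x,J)$ such that the members of $s$ in $N(x,J)$ are exactly the countable ordinals of $N(x)$. Such an $s$ is a subset of $N(x,J)$, so it equals $\nu(x)$. The point lies in $R\cap B$ if and only if, in addition, some $u\in N(x,s)$ satisfies $u\in J$ and $u\geq s$. Replace each quantifier over $N(x)$, $N(x,J)$ or $N(x,s)$ by a quantifier over defining formulas. Both conditions then become arithmetical statements about $\tau_J(x)$. As $\tau_J$ is continuous, the claim follows.

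Now let $(x,y)\notin R$. Then $N(x,J)\cap\omega_1=\nu(x)$. In particular $\min J<\nu(x)$, so $(x,y)\in O$.

If $J$ is bounded, then also $\sup J<\nu(x)$, so $(x,y)\notin B$. In this case
\[U=(R\cap B)\cup(O\setminus Z).\]

Suppose that $J$ is unbounded. If $(x,y)\notin Z$, then $(x,y)\in O\setminus Z\subseteq U$. If $(x,y)\in Z$, then $N(x)$ is final, and Lemma~\ref{lem:maximal} gives $N(x,J)=N(x)$. Thus $J\in N(x)$, and $\min(J\setminus\nu(x))$ belongs to $N(x,\nu(x))$. This means that $(x,y)\in B\subseteq U$. In this case
\[U=(Y\setminus R)\cup(R\cap B)\cup(O\setminus Z).\]
In both cases $U$ is Souslin.
\end{proof}

\begin{lemma}
The family $\langle A_i:i<\omega_1\rangle$ has no $\sigma$-discrete refinement.
\end{lemma}
\begin{proof}
Suppose that $\bigcup_{m<\omega}\mathcal R_m$ is one, with every $\mathcal R_m$ discrete. We define $F\colon W\to\omega_1$ as follows. Let $s\in W^{<\omega}$, $t\in\omega^{<\omega}$ and $m<\omega$. If $[s]\times[t]$ meets exactly one member of $\mathcal R_m$, let $F(s,t,m)$ be the least $i$ such that this member is contained in $A_i$. All other values of $F$ are $0$.

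By Lemma~\ref{lem:many} there is a final $N$ closed under $F$. Let $x$ enumerate $N$, so that $N(x)=N$, and pick $y$ with $(x,y)\in Z$. The point $(x,y)$ lies in a member of some $\mathcal R_m$, and for a large enough $n$ no other member of $\mathcal R_m$ meets $[x\res n]\times[y\res n]$. Hence $(x,y)\in A_i$ for $i:=F(x\res n,y\res n,m)$. Since $(x,y)\in Z$, this gives $i\geq\nu(x)$. On the other hand, the triple $(x\res n,y\res n,m)$ belongs to $N$, so $i\in N\cap\omega_1=\nu(x)$, a contradiction.
\end{proof}

Theorem~\ref{thm:main} and Proposition~\ref{prop:upper} leave a gap, and our proof of Theorem~\ref{thm:complete} uses more than the absence of $0^\sharp$.

\begin{question}
Does Proposition~P imply that there is an inner model with a measurable cardinal? If every point-countable Souslin-additive cover of a complete metric space has a $\sigma$-discrete refinement, must $0^\sharp$ exist?
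\end{question}

\end{document}
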